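# The melting speed of active cluster crystals

Claude

*Autonomous unpublished manuscript*

## Abstract

Active Brownian particles with soft repulsion form cluster crystals, which melt under fast self-propulsion. We determine how fast it must be in a two-dimensional periodic box, keeping all angular modes. Above a speed proportional to $\bar\rho^{4/3}D_r^{-1/3}$, where $\bar\rho$ is the density and $D_r$ the rotational diffusivity, every solution of the nonlinear mean-field equation becomes homogeneous. The exponent is optimal. It is set by an oscillatory instability, whose high-density threshold we obtain with its exact prefactor. Patterns at rest disappear at speeds of order $\bar\rho$, while travelling ones exist at speeds of order $\bar\rho^{4/3}$. We also prove a melting criterion for the particle system itself.

## I. Introduction

A bounded repulsive potential with negative Fourier components can arrange particles into a lattice of clusters [1,2]. Delfau, López and Hernández-García [3] found in simulations that this crystal survives moderate self-propulsion and melts at large speed. They expressed the linear stability of the homogeneous state through a continued fraction, which they truncated and solved numerically. Their simulated crystals survived beyond the linear threshold, so the linear calculation does not guarantee melting. Caprini et al. [4] later observed drifting crystals and described single clusters as particles in a trap. Resting and travelling crystals also occur in active phase-field models [5].

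Rigorous results exist for related kinetic equations. They include the nonlinear stability of swimmer suspensions under small perturbations [6,7], and a sharp linear threshold for particles with a density-dependent speed [8]. Free active Brownian motion is governed by a Mathieu operator [9], whose spectrum has been used to predict scaling laws for aligning particles [10]. None of these works gives a melting law for cluster crystals.

Three questions therefore remain. Does some speed melt every initial state, and how does it depend on the density? Are the last surviving patterns at rest? Does the answer depend on the mean-field approximation?

We first state the answers, and then derive them from one estimate on the response of the density. That estimate combines two known ideas, velocity averaging [11] and hypoelliptic or enhanced dissipation bounds [12,13]. The use of mixing to suppress aggregation for large data has a precedent in chemotaxis [14].

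## II. Model and results on pattern melting

As in [3], $N=\bar\rho L^2$ particles move in a periodic square of side $L$:

$$
\dot{\mathbf x}_j=U_0\hat{\mathbf n}(\theta_j)-\sum_{l\ne j}\nabla V(\mathbf x_j-\mathbf x_l)+\sqrt{2D}\,\boldsymbol\xi_j,\qquad \dot\theta_j=\sqrt{2D_r}\,\xi_j^r. \tag{1}
$$

Here $\hat{\mathbf n}=(\cos\theta,\sin\theta)$, the white noises are independent, $D\ge0$ and $D_r>0$. The potential is the periodization of a radial function with Fourier transform $\tilde V(q)$.

We write $\langle u\rangle=\int u\,d\theta/2\pi$ and $\|u\|^2=\langle|u|^2\rangle$. The mean-field (deterministic Dean–Kawasaki) equation for the distribution $f\ge0$, normalized to have mean 1, is

$$
\partial_tf+U_0\hat{\mathbf n}\cdot\nabla f+\nabla\cdot(\mathbf Ff)=D\nabla^2f+D_r\partial_\theta^2f,\qquad \mathbf F=-\bar\rho\,\nabla V*\langle f\rangle. \tag{2}
$$

Let $f_{\mathbf q}(\theta,t)$ be its spatial Fourier coefficients, and set $\rho_{\mathbf q}=\langle f_{\mathbf q}\rangle$, $q=|\mathbf q|$ and $q_1=2\pi/L$. With $\mathbf q$ running over the nonzero wave vectors of the box, define

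$$
\Sigma_m=\sum_{\mathbf q}q^m|\tilde V(q)|,\qquad B=\max_{\mathbf q}\,[-q^{5/4}\tilde V(q)]. \tag{3}
$$

We assume $\Sigma_2<\infty$. This covers the cluster-forming potentials $\epsilon e^{-|\mathbf x/R|^\alpha}$ with $\alpha>2$, for which $\tilde V=O(q^{-2-\alpha})$. The force is then Lipschitz, so (2) has a unique global solution for every initial probability distribution [15].

The letters $c,C$ denote positive absolute constants that may change from line to line. Primed constants may depend on the parameters held fixed.

**Result 1 (every initial state melts).** Suppose that

$$
U_0q_1\ge D_r,\qquad U_0\ge C(\bar\rho\,\Sigma_{5/4})^{4/3}D_r^{-1/3}. \tag{4}
$$

Then, for any $D\ge0$, every solution of (2) satisfies

$$
\|f_{\mathbf q}(t)\|\le C\frac q{q_1}\exp\!\left[-c\sqrt{U_0q_1D_r}\,(t-D_r^{-1})\right]\qquad(\mathbf q\ne0,\ t\ge D_r^{-1}). \tag{5}
$$

The remaining mode $f_{\mathbf 0}$ tends to 1 by rotational diffusion.

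**Result 2 (exact linear threshold).** Fix $V,L,D,D_r$, with $B>0$. Let $U_{\rm lin}$ be the supremum of the speeds at which $f=1$ has a growing mode $e^{\lambda t}$. As $\bar\rho\to\infty$,

$$
U_{\rm lin}=(1+o(1))\,U_*,\qquad U_*=(g_*B\bar\rho)^{4/3}D_r^{-1/3}. \tag{6}
$$

The constant $g_*\approx1.17$ is the largest positive real value taken on $\operatorname{Re}\zeta\ge0$ by

$$
g(\zeta)=\frac1{\sqrt2\,\nu^{3/2}}\,\frac{\Gamma\!\left(\frac14+\frac\zeta{2\nu}\right)}{\Gamma\!\left(\frac34+\frac\zeta{2\nu}\right)},\qquad\nu=1+i. \tag{7}
$$

At speeds of order $U_*$, every growing mode is a wave with $|\operatorname{Im}\lambda|=U_0q+O(\sqrt{U_0qD_r})$.

**Result 3 (resting and travelling patterns).**

(i) If $U_0q_1\ge D_r$ and $U_0\ge C\bar\rho\,\Sigma_1$, the only time-independent solution of (2) is $f=1$.

(ii) Fix $V,L,D,D_r$, with $B>0$ and $D>0$. For every large $U_0$, a branch of time-independent square patterns bifurcates from $f=1$ at a density $\bar\rho_s\le C'U_0$.

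(iii) Under the hypotheses of (ii), a branch of rigidly travelling square patterns bifurcates at the density $\bar\rho_t=(1+o(1))\,U_0^{3/4}D_r^{1/4}/(g_*B)$.

Part (ii) shows that the exponent 1 in (i) is optimal. Part (iii) gives solutions that never melt at $U_0=(1+o(1))U_*$, so the exponent $4/3$ in (4) is optimal too.

**Result 4 (particles).** Let $N\ge2$ and $U_0q_1\ge D_r$. In any stationary state of (1), let $S(\mathbf q)=N^{-1}\mathbb E|\sum_je^{-i\mathbf q\cdot\mathbf x_j}|^2$ be the structure factor.

(i) If

$$
\varepsilon\equiv\frac{\bar\rho\,\Sigma_{5/4}}{U_0^{3/4}D_r^{1/4}}+\bar\rho\,\Sigma_{3/2}\sqrt{\frac{\ln N}{NU_0D_r}}\le c, \tag{8}
$$

then $|\sqrt{S(\mathbf q)}-1|\le C\varepsilon\sqrt{q/q_1}$ for all $\mathbf q\neq0$.

(ii) Let $N\to\infty$ with $\bar\rho V,L,U_0,D,D_r$ fixed. If $f=1$ has a growing mode, then $\sup_{\mathbf q\ne0}S(\mathbf q)\ge c'\sqrt N$ for large $N$.

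For fixed $V,L,D_r$ and under (4), the second term in (8) is $O(N^{-1/6}\sqrt{\ln N})$. The $4/3$ law therefore excludes Bragg peaks without any mean-field approximation.

The exponent has a simple interpretation. Consider a density wave moving at almost the speed $U_0$. Particles heading within an angle $(D_r/U_0q)^{1/4}$ of its direction stay in phase with it for a time $(U_0qD_r)^{-1/2}$. The response is the product of these two factors, and balancing it against the coupling $\bar\rho q^2|\tilde V|$ gives the scaling (6).

## III. Theoretical description: the untruncated Dean–Kawasaki equation

### A. Mode equations and density response

From now on we take $D_r=1$. Measuring $\theta$ from the direction of $\mathbf q$ and writing $k=U_0q$, Eq. (2) becomes

$$
(\partial_t+Dq^2+H_k)f_{\mathbf q}=J_{\mathbf q},\qquad H_k=-\partial_\theta^2+ik\cos\theta,\qquad J_{\mathbf q}=-i\mathbf q\cdot(\mathbf Ff)_{\mathbf q}. \tag{9}
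$$

The force has coefficients $\mathbf F_{\mathbf q}=-i\bar\rho\,\mathbf q\tilde V\rho_{\mathbf q}$. It is bounded by

$$
\Phi(t)=\sum_{\mathbf q}|\mathbf F_{\mathbf q}|=\bar\rho\sum_{\mathbf q}q|\tilde V||\rho_{\mathbf q}|\le\bar\rho\,\Sigma_1 .
$$

Since $f\ge0$, at each angle we have

$$
|f_{\mathbf q}|\le f_{\mathbf 0},\qquad|J_{\mathbf q}|\le q\Phi f_{\mathbf 0}. \tag{10}
$$

There are no torques, so $f_{\mathbf 0}$ solves the heat equation on the circle. Hence $f_{\mathbf 0}\le1+2\sum_{n\ge1}e^{-n^2}<2$ for $t\ge1$, whatever the initial state. We thus need the response of the density to a source that is only known to be bounded in $\theta$.

Let $k\ge1$, $s=\sigma+i\omega$ and $b=\omega+k\cos\theta$. Put $P=s+H_k=-\partial_\theta^2+\sigma+ib$, and

$$
\mu=(k^2\sin^2\theta+k^{3/2})^{1/3},\qquad\|u\|_X^2=\|\mu u\|^2+\|\mu^{1/2}u'\|^2 .
$$

We claim that there is an absolute $c_0\in(0,\frac12)$ such that, for $\sigma\ge-c_0\sqrt k$, the operator $P$ is invertible and

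$$
\|u\|_X+\|(\sigma+ib)u\|\le C\|Pu\|, \tag{11}
$$

$$
\|\psi_s\|_X\le Ck^{-1/8},\qquad\|1/\mu\|\le Ck^{-5/8},\qquad\text{where }\psi_s=P^{-1}1. \tag{12}
$$

*Preliminaries.* Differentiating $\mu^3=b'^2+k^{3/2}$ gives

$$
\mu\ge\sqrt k,\qquad|b'|\le\mu^{3/2},\qquad|\mu'|\le\tfrac23k\mu^{-1/2}\le\mu^{3/2},\qquad|\mu''|\le2k .
$$

Let $\theta_0\in[0,\pi]$ minimize $|b|$, and set $d=\big||\theta|-\theta_0\big|$ for $|\theta|\le\pi$. The product formula for a difference of cosines gives

$$
|b|\ge k|\cos\theta-\cos\theta_0|\ge c\,k\,d\max(d,|\sin\theta|). \tag{13}
$$

*Unweighted bound.* Take $\sigma\ge0$ and write $E=\|Pu\|$. We first recall the proof of the known estimate $\sqrt k\|u\|\le CE$ [13]. The real part of $\langle\bar uPu\rangle$ gives

$$
\|u'\|^2+\sigma\|u\|^2\le\|u\|E. \tag{14}
$$

Let $\delta=k^{-1/4}$ and $\chi=\operatorname{sgn}(b)\min(1,d/\delta)$. The imaginary part of $\langle\chi\bar uPu\rangle$, with (13), gives

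$$
ck\delta^2\langle1_{d\ge\delta}|u|^2\rangle\le\|u\|E+\delta^{-1}\|u\|\|u'\|.
$$

On the rest of the circle,

$$
\langle1_{d<\delta}|u|^2\rangle\le\frac{2\delta}\pi\sup|u|^2,\qquad\sup|u|^2\le\|u\|^2+4\pi\|u\|\|u'\|. \tag{15}
$$

Adding the two parts gives $\|u\|\le C(k^{-1/2}E+k^{-1/4}\|u'\|)$. With (14), this yields $\sqrt k\|u\|\le CE$.

*Proof of (11).* Let $E_0=\|\mu u\|$ and $E_1=\|\mu^{1/2}u'\|$. The real part of $\langle\mu\bar uPu\rangle$ gives

$$
E_1^2\le E_0E+\tfrac12\langle\mu''|u|^2\rangle\le E_0E+CE^2. \tag{16}
$$

Put $r=(\mu^2+b^2)^{1/2}$, $\beta=b/r$ and $y=\mu/r\in(0,1]$. Then $\beta'=(\mu^2b'-b\mu\mu')/r^3$ and $|(\mu\beta)'|\le3\mu^{3/2}$. The imaginary part of $\langle\mu\beta\bar uPu\rangle$ and an integration by parts give, respectively,

$$
\langle\mu\beta b|u|^2\rangle\le E_0E+3E_0E_1,\qquad\langle(b'\beta)'|u|^2\rangle\le2E_0E_1 .
$$

Pointwise, $\mu\beta b\ge\mu^2(1-y^2)$ and

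$$
(b'\beta)'=b''\beta+\frac{\mu^2(\mu^3-k^{3/2})-bb'\mu\mu'}{r^3}\ge\mu^2y^3-3k .
$$

Since $1-y^2+y^3\ge\frac34$, we obtain $\frac34E_0^2\le E_0E+5E_0E_1+CE^2$. Together with (16), this gives $E_0+E_1\le CE$.

The imaginary part of $\langle b\bar uPu\rangle$ gives $\|bu\|^2\le\|bu\|E+E_0E_1$, and (14) gives $\sigma\|u\|\le E$. This proves (11) for $\sigma\ge0$. For $-c_0\sqrt k\le\sigma<0$, apply it at $\sigma=0$ and absorb $|\sigma|\|u\|\le c_0E_0$, with $c_0$ small. The operator $P$ is injective and has Fredholm index zero, so it is invertible.

*Proof of (12).* The function $\phi=1/(\sigma+\mu+ib)$ satisfies $|\phi|\le2/r$, $|\phi'|\le C\mu^{1/2}|\phi|$ and $|\phi''|\le C\mu|\phi|$. Since $P(\psi_s-\phi)=\mu\phi+\phi''$, Eq. (11) gives $\|\psi_s\|_X\le C\|\mu/r\|$.

The set $|\sin\theta|\le k^{-1/4}$ has length $O(k^{-1/4})$. Outside it $\mu\le C(k|\sin\theta|)^{2/3}$, so (13) gives $|b|/\mu\ge ck^{1/4}d$. Hence $\|\mu/r\|^2\le Ck^{-1/4}$. Finally,

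$$
\langle\mu^{-2}\rangle\le Ck^{-5/4}\int_{\mathbb R}(1+x^2)^{-2/3}dx\le Ck^{-5/4}.
$$

*Time-dependent sources.* Let $\|h\|_*=\sup\{|\langle\varphi h\rangle|:\|\varphi\|_X\le1\}$. This is a Hilbert norm, and $\|h\|_*\le Ck^{-5/8}\sup|h|$ by (12).

Suppose $(\partial_t+\sigma+H_k)u=h$, with $u(0)=0$ and $\sigma\ge-c_0\sqrt k$. Switch $h$ off after time $T$. Then $u$ decays exponentially, because this parabolic problem has no spectrum in the closed right half-plane. The operator $H_k$ is symmetric for the bilinear pairing $\langle uv\rangle$, so the time Fourier transforms obey $\langle\hat u\rangle=\langle\psi_{\sigma+i\omega}\hat h\rangle$. Plancherel's theorem, (11) and (12) give

$$
\int_0^T|\langle u\rangle|^2dt\le Ck^{-1/4}\int_0^T\|h\|_*^2\,dt\le Ck^{-3/2}\int_0^T\sup_\theta|h|^2\,dt, \tag{17}
$$

$$
\int_0^T\|u\|^2dt\le Ck^{-1}\int_0^T\|h\|^2dt. \tag{18}
$$

### B. Nonlinear stability analysis

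We now prove Result 1. Move the origin of time to $t=1$, so that $f_{\mathbf 0}\le2$. Let $\gamma=c_0\sqrt{U_0q_1}$ and $\chi(t)=\min(\gamma t,1)e^{\gamma t}$. By (9) and (10), the function $u_{\mathbf q}=\chi f_{\mathbf q}$ vanishes at $t=0$ and solves

$$
(\partial_t+Dq^2-\gamma+H_k)u_{\mathbf q}=h_{\mathbf q},\qquad|h_{\mathbf q}|\le2q\chi\Phi+2e\gamma\,1_{t<1/\gamma}.
$$

Set $Y=\|\chi\Phi\|_{L^2(0,T)}$, which is finite. Equation (17) gives

$$
\|\chi\rho_{\mathbf q}\|_{L^2(0,T)}\le Cq\,(U_0q)^{-3/4}\left(Y+\sqrt\gamma/q_1\right).
$$

Multiplying by $\bar\rho q|\tilde V|$ and summing over $\mathbf q$,

$$
Y\le C\bar\rho\,\Sigma_{5/4}U_0^{-3/4}\left(Y+\sqrt\gamma/q_1\right).
$$

Condition (4) makes the prefactor at most $\frac12$. Thus $Y\le\sqrt\gamma/q_1$ for every $T$, and $\int_0^\infty\|h_{\mathbf q}\|^2dt\le C\gamma(q/q_1)^2$.

Now integrate the energy inequality $\frac d{dt}\|u_{\mathbf q}\|^2\le2\gamma\|u_{\mathbf q}\|^2+2\|u_{\mathbf q}\|\|h_{\mathbf q}\|$. Using (18) and $k\ge\gamma^2$,

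$$
\|u_{\mathbf q}(t)\|^2\le\frac C\gamma\int_0^\infty\|h_{\mathbf q}\|^2dt\le C(q/q_1)^2 .
$$

This is (5) for $t\ge1/\gamma$. At earlier times (5) follows from $|f_{\mathbf q}|\le2$.

### C. Linear stability analysis

Linearizing about $f=1$ replaces $J_{\mathbf q}$ by $A_q\rho_{\mathbf q}$, where $A_q=-\bar\rho q^2\tilde V(q)$. A mode with $\operatorname{Re}\lambda\ge0$ is therefore proportional to $\psi_s$ with $s=\lambda+Dq^2$. It exists exactly when

$$
A_qG_k(s)=1,\qquad G_k(s)=\langle\psi_s\rangle. \tag{19}
$$

This is the untruncated form of the dispersion relation of [3]. It requires $A_q>0$, because $\operatorname{Re}G_k=\|\psi_s'\|^2+\sigma\|\psi_s\|^2>0$. The shift $\theta\to\theta+\pi$ gives $G_k(\bar s)=\overline{G_k(s)}$, so we may take $\operatorname{Im}s\ge0$.

No fixed truncation can describe melting at high density. Keeping $\cos n\theta$ for $n\le M$ gives a matrix with trace $A_q-\sum_{n=0}^M(Dq^2+n^2)$. Once this is positive, the truncated system is unstable at every speed.

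*Scaling limit.* Define $g_k(\zeta)=k^{3/4}G_k(ik+\sqrt k\,\zeta)$. Let $k\to\infty$, with $\operatorname{Re}\zeta_k\ge0$ and $\operatorname{Im}s\ge0$. We show that

$$
g_k(\zeta_k)\to g(\zeta)\ \text{ if }\zeta_k\to\zeta,\qquad g_k(\zeta_k)\to0\ \text{ if }|\zeta_k|\to\infty. \tag{20}
$$

On the half-circle centred at $\pi$, put $\theta=\pi+k^{-1/4}y$ and $\Psi_k=\sqrt k\,\psi_s$, extended by zero to all real $y$. This half-circle contributes $\frac1{2\pi}\int\Psi_k\,dy$ to $g_k$, and on it

$$
-\Psi_k''+(\zeta_k+iW_k)\Psi_k=1,\qquad W_k=\sqrt k\,[1-\cos(k^{-1/4}y)]\to y^2/2 .
$$

By (12), $\Psi_k$ is bounded in $L^2((1+y^2)^{2/3}dy)$. Integration over $y$ is a continuous functional on this space, so it suffices to identify weak limits.

If $|\zeta_k|\to\infty$, testing the equation and dividing by $\zeta_k$ shows that the limit is zero. The other half-circle always falls under this case, since its parameter is $(s+ik)/\sqrt k$.

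If $\zeta_k\to\zeta$, any limit is an $L^2$ solution of $-\Psi''+(\zeta+iy^2/2)\Psi=1$. Such a solution is unique, because the squared modulus of a homogeneous $L^2$ solution is convex and integrable, hence zero. Substitution shows that it is

$$
\Psi=\int_0^\infty e^{-\zeta t}(\cosh\nu t)^{-1/2}e^{-z(t)y^2}dt,\qquad z=\frac\nu4\tanh\nu t .
$$

The integral converges in $L^2$, since

$$
\operatorname{Re}z=\frac{\sinh2t-\sin2t}{4(\cosh2t+\cos2t)}\ge c\min(t^3,1).
$$

To integrate over $y$, insert a factor $e^{-\eta y^2}$ and let $\eta\downarrow0$. Dominated convergence applies because $|z+\eta|\ge|z|$, and gives

$$
\frac1{2\pi}\int\Psi\,dy=\int_0^\infty\frac{e^{-\zeta t}\,dt}{\sqrt{\pi\nu\sinh\nu t}} .
$$

This is a Beta integral equal to (7), which proves (20). By (12), the functions $g_k$ are uniformly bounded on $\operatorname{Re}\zeta>-c_0$. Vitali's theorem then gives $g_k\to g$ locally uniformly there.

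*The constant.* The function $g$ vanishes at infinity in the right half-plane and is an open map. Its largest positive value, if there is one, is therefore taken at a point $\zeta=-iw$ with $w$ real. Euler's product gives

$$
\arg g(-iw)=\Theta(w)-\frac{3\pi}8,\qquad\Theta(w)=\sum_{j\ge0}(-1)^j\arg(n_j-w+iw),\quad n_j=2j+1 .
$$

For $w\le0$ we have $-\pi/4<\Theta\le0$, so $g$ is not positive. For $0\le w\le1$,

$$
\Theta'(w)=\sum_{j\ge0}(-1)^j\frac{n_j}{(n_j-w)^2+w^2}>0,
$$

because the terms decrease in size. Partial sums of the alternating series give

$$
\Theta(1/\sqrt2)<\frac{3\pi}8<\frac\pi2-\arctan\frac{21}{52}<\Theta(1).
$$

Hence $\Theta=3\pi/8$ has exactly one root $w_*\le1$, and it lies in $(1/\sqrt2,1)$.

Larger values of $w$ give a smaller modulus. Indeed, with $x=\pi w/2$, the reflection formula and Euler's product give

$$
|g(-iw)|^2=|g(iw)|^2\,\frac{\cosh x+\sin x}{\cosh x-\sin x},\qquad\frac d{dw}\ln|g(iw)|=-\sum_{j\ge0}\frac{(-1)^j(n_j+2w)}{(n_j+w)^2+w^2}<0 .
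$$

The ratio $\sin x/\cosh x$ decreases on $[\pi/2\sqrt2,\pi]$, and afterwards stays below its value at $\pi/2$. We conclude that

$$
g_*=g(-iw_*),\qquad\operatorname{Re}g'(-iw_*)=-g_*\Theta'(w_*)<0. \tag{21}
$$

Evaluating these formulas by hand gives $w_*\approx0.89$ and $g_*\approx1.17$. No proof uses the decimals.

*Proof of Result 2.* Equation (19) can be written

$$
g_k(\zeta)=\frac{U_0^{3/4}}{-\bar\rho\,q^{5/4}\tilde V(q)}. \tag{22}
$$

When $A_q>0$, the right side is at least $g_*(U_0/U_*)^{3/4}$, with equality when $\mathbf q$ attains $B$.

Suppose that modes with $\operatorname{Re}\lambda\ge0$ exist along a sequence $\bar\rho\to\infty$, with $U_0\ge(1+\eta)U_*$ for some $\eta>0$. By (20), $g$ would take a real value larger than $g_*$, which is impossible.

Conversely, (21) shows that $g(\zeta)=(1-\eta)g_*$ has a root with $\operatorname{Re}\zeta>0$ for each small $\eta>0$. Take $U_0=(1-\eta)^{4/3}U_*$ and $\mathbf q$ attaining $B$. By Hurwitz's theorem, (22) has roots $\zeta_k\to\zeta$. Then $\lambda=ik+\sqrt k\,\zeta_k-Dq^2$ has positive real part for large $\bar\rho$. This proves (6).

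When $U_0/U_*$ is bounded below, (20) forces all roots of (22) with $\operatorname{Re}\zeta\ge0$ and $\operatorname{Im}s\ge0$ to stay bounded. This gives the statement on $\operatorname{Im}\lambda$.

### D. Resting and travelling patterns

*Static response.* For real $s=\sigma>0$ we have

$$
\|P^{-1}h\|\le\frac{C\sup|h|}{\sqrt{k\sigma}},\qquad G_k(\sigma)\le\frac Ck,\qquad G_k(\sigma)\ge\frac ck\ \text{ if }\sigma\le k^{2/3}. \tag{23}
$$

For the first bound, (11) gives

$$
|\langle vP^{-1}h\rangle|=|\langle hP^{-1}v\rangle|\le C\|v\|\,\|h/(\sigma+ib)\|,
$$

and $\langle(\sigma^2+k^2\cos^2\theta)^{-1}\rangle\le1/(k\sigma)$.

For the second, let $\tau=k^{2/3}$ and $\phi=1/(\sigma+\tau+ib)$. Then $0<\langle\phi\rangle\le1/k$, $\|\phi\|^2\le1/(k\tau)$ and $|P(\psi_\sigma-\phi)|\le4\tau|\phi|$. Here $b=k\cos\theta$, so $\tau\le C(\mu+|b|)$, and (11) gives $\|(\psi_\sigma-\phi)/\phi\|\le C\tau\|\phi\|$. Hence $|\langle\psi_\sigma-\phi\rangle|\le C\tau\|\phi\|^2\le C/k$.

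For the third, test $P\psi_\sigma=1$ against a tent function $\varphi$ of height 1 and half-width $\ell=k^{-1/3}$, centred at $\pi/2$. The product $b\varphi$ is odd about $\pi/2$, so it has a primitive supported in the tent and bounded by $k\ell^2=1/\ell$. Integration by parts gives

$$
\ell\le C\left(\ell^{-1/2}\|\psi_\sigma'\|+\sigma\ell^{1/2}\|\psi_\sigma\|\right)\le C\ell^{-1/2}G_k(\sigma)^{1/2}.
$$

*Proof of Result 3(i).* A steady state has $f_{\mathbf 0}=1$. Suppose $\Phi>0$, put $\sigma=q\Phi$, and write (9) as

$$
(\sigma+Dq^2+H_k)f_{\mathbf q}=\sigma f_{\mathbf q}-i\sum_{\mathbf p}\mathbf q\cdot\mathbf F_{\mathbf p}\,f_{\mathbf q-\mathbf p}.
$$

The right side is bounded by $2\sigma$. So (23) gives $\|f_{\mathbf q}\|\le C\sqrt{\Phi/U_0}$ for all $\mathbf q\ne0$.

Now pair the equation with $\psi_{\sigma+Dq^2}$. The term $\mathbf p=\mathbf q$ contributes at most $\sigma G_k\le C\Phi/U_0$. All the other terms contain a nonzero mode of $f$, and together they contribute at most

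$$
C\sigma(k\sigma)^{-1/2}\sqrt{\Phi/U_0}=C\Phi/U_0 .
$$

Thus $|\rho_{\mathbf q}|\le C\Phi/U_0$, and summing gives $\Phi\le C\bar\rho\,\Sigma_1\Phi/U_0$. This contradicts the hypothesis. Therefore $\Phi=0$, and (9) gives $f=1$.

*Proof of Result 3(ii) and (iii).* We use the bifurcation argument of Crandall and Rabinowitz [16]. Choose a wave vector $\mathbf a$, let $\mathbf a^\perp$ be its rotation by $90^\circ$, and seek

$$
f=1+h(\mathbf x-\mathbf vt,\theta),\qquad\mathbf v=-\Omega\,(\mathbf a+\mathbf a^\perp)/a^2 .
$$

We take $h$ real, of mean zero, with wave vectors $m\mathbf a+n\mathbf a^\perp$ for integers $m,n$. We also take it invariant under the reflection of $\mathbf x$ and $\hat{\mathbf n}$ that exchanges $\mathbf a$ and $\mathbf a^\perp$. Equation (2) preserves this class and becomes $\mathcal N(h,\Omega,\bar\rho)=0$, with $\mathcal N$ smooth from $H^2$ to $L^2$.

Since $D>0$, the linearization at $h=0$ is elliptic and has index zero. It splits into one block for each wave vector, and the zero block is invertible. Any other block is singular exactly when (19) holds with $s=Dq^2+i(m+n)\Omega$. Its kernel is then spanned by $\psi_s$, and its range is $\{u:\langle\psi_su\rangle=0\}$.

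Differentiate a singular block $\mathbf a$ with respect to $\bar\rho$ or $\Omega$, apply it to $\psi_s$, and pair with $\psi_s$. The results are, respectively,

$$
-G_k(s)/\bar\rho\in\mathbb R\setminus\{0\}\qquad\text{and}\qquad-iG_k'(s). \tag{24}
$$

For (iii), let $\mathbf a$ be a longest vector attaining $B$, and put $k=U_0a$. By (21) and the convergence of $g_k$, the function $\operatorname{Im}g_k(Da^2/\sqrt k-iw)$ has a zero $w_k\to w_*$. Take $\Omega=k-w_k\sqrt k$ and define $\bar\rho_t$ by (22). It has the stated asymptotics.

All longer wave vectors have $-q^{5/4}\tilde V\le B'$ for some $B'<B$. By (20) and (22), their blocks are invertible for large $U_0$. The kernel in our class therefore has real dimension two. By (21), the two numbers in (24) are linearly independent over $\mathbb R$ for large $k$.

Write $h=\eta(h_0+h_1)$, with $h_0\ne0$ fixed in the kernel and $h_1$ in a complement of the kernel. At $\eta=0$, the derivative of $\mathcal N/\eta$ with respect to $(h_1,\Omega,\bar\rho)$ is invertible. The implicit function theorem gives a solution for every small $\eta$. The corresponding $f$ is positive because $H^2\subset L^\infty$.

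For (ii), set $\Omega=0$ and impose the full symmetry of the square. Let $\mathbf a$ be a longest maximizer of $-q^2\tilde V(q)G_{U_0q}(Dq^2)$, and let $1/\bar\rho_s$ be the maximum. By (23), this maximum exists and is at least $c'/U_0$ for large $U_0$. The kernel now has real dimension one, and the same argument applies with the first number in (24).

### E. Beyond the mean-field approximation

To prove Result 4, let $f$ be the empirical distribution, so that

$$
\langle\varphi f_{\mathbf q}\rangle=N^{-1}\sum_j\varphi(\theta_j)e^{-i\mathbf q\cdot\mathbf x_j}.
$$

Define $\mathbf F$, $J_{\mathbf q}$ and $\Phi$ as before. Since $\nabla V(0)=0$, the force on particle $j$ is exactly $\mathbf F(\mathbf x_j)$. In a stationary state, the angles at any one time are independent and uniform.

*Part (i).* Let $v_t=e^{-t(Dq^2+H_k)}1$. Itô's formula gives

$$
\rho_{\mathbf q}(t)=\langle v_tf_{\mathbf q}(0)\rangle+M(t)+\int_0^t\langle v_{t-t'}J_{\mathbf q}(t')\rangle\,dt'. \tag{25}
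$$

The first term has root mean square at most $\|v_t\|$, which tends to zero. The stochastic integral $M$ has

$$
\mathbb E|M(t)|^2=\frac2N\int_0^t\left(\|\partial_\theta v_{t'}\|^2+Dq^2\|v_{t'}\|^2\right)dt'=\frac{1-\|v_t\|^2}N .
$$

The last term obeys the first inequality in (17). Its source satisfies $\|J_{\mathbf q}\|_*\le q\Phi\|f_{\mathbf 0}\|_*$, because replacing $\varphi$ by $|\varphi|$ does not increase $\|\varphi\|_X$.

Write $\|f_{\mathbf 0}\|_*\le Ck^{-5/8}+k^{-3/8}Z$, with $Z=k^{3/8}\|f_{\mathbf 0}-1\|_*$. By (15), evaluation at a point has $*$-norm at most $Ck^{-3/8}$. Thus $Z$ is the norm of an average of $N$ independent, centred, bounded vectors in a Hilbert space. In particular $Z\le C$ and $\mathbb EZ\le CN^{-1/2}$.

Changing one angle changes $Z$ by at most $C/N$. McDiarmid's inequality [17] then gives $\mathbb P(Z>\mathbb EZ+x)\le e^{-cNx^2}$. Hence $Z\le C\sqrt{\ln N/N}$ outside an event of probability at most $N^{-2}$. On that event we use $\Phi\le\bar\rho\,\Sigma_1$. With $Y^2=N\,\mathbb E\Phi^2$, we obtain

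$$
N\,\mathbb E(\Phi^2Z^2)\le C\,\frac{\ln N}N\,(Y+\bar\rho\,\Sigma_1)^2 .
$$

Take the root mean square of (25) over realizations and over $0<t<T$, and let $T\to\infty$. This gives

$$
\left|\sqrt{S(\mathbf q)}-1\right|\le C\kappa_q\,(Y+\bar\rho\,\Sigma_1),\qquad\kappa_q=q\left[k^{-3/4}+\sqrt{\frac{\ln N}{Nk}}\right]. \tag{26}
$$

Note that $\varepsilon=\bar\rho\sum_{\mathbf q}q|\tilde V|\kappa_q$. By Minkowski's inequality,

$$
Y\le\bar\rho\sum_{\mathbf q}q|\tilde V|\sqrt{S(\mathbf q)}\le\bar\rho\,\Sigma_1+C\varepsilon\,(Y+\bar\rho\,\Sigma_1).
$$

So $Y\le3\bar\rho\,\Sigma_1$ under (8). Since $\kappa_{q_1}\le\kappa_q\le\kappa_{q_1}\sqrt{q/q_1}$, we have $\kappa_q\bar\rho\,\Sigma_1\le\varepsilon\sqrt{q/q_1}$. Inserting both bounds in (26) proves (i).

*Part (ii).* Let $(\mathbf q,\lambda)$ be a growing mode, $\psi=\psi_{\lambda+Dq^2}$ and $W=\langle\psi f_{\mathbf q}\rangle$. Itô's formula and (19) give

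$$
dW=(\lambda W+\mathcal R)\,dt+d\mathcal M,\qquad\mathcal R=-i\sum_{\mathbf p}\mathbf q\cdot\mathbf F_{\mathbf p}\,\langle\psi\,(f-1)_{\mathbf q-\mathbf p}\rangle,
$$

where $\mathcal M$ is a martingale.

Put $\delta^2=\sup_{\mathbf p\ne0}S(\mathbf p)/N$. Repeat (25) with $v_0=\psi$, using (11) in place of (12), and $\|J_{\mathbf p}\|_*\le Cp\Phi$. This shows that $\langle\psi(f-1)_{\mathbf p}\rangle$ has root mean square at most $C'(N^{-1/2}+p\delta)$. For $\mathbf p=0$ the same bound follows from independence. The Cauchy–Schwarz inequality and $\Sigma_2<\infty$ then give

$$
\mathbb E|\mathcal R|\le C'\delta\,(\delta+N^{-1/2}).
$$

Let $\Xi=\int_0^\infty e^{-\lambda t}d\mathcal M$. Since $W$ is bounded, $W(0)+\Xi=-\int_0^\infty e^{-\lambda t}\mathcal R\,dt$. The conditional mean of $\Xi$ given the initial state is zero, so $\mathbb E|W(0)|\le\mathbb E|W(0)+\Xi|$. Therefore

$$
\mathbb E|\Xi|\le2\,\mathbb E|\mathcal R|/\operatorname{Re}\lambda .
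$$

On the other hand,

$$
\mathbb E|\Xi|^2=\frac{\|\psi'\|^2+Dq^2\|\psi\|^2}{N\operatorname{Re}\lambda}=\frac{c'}N .
$$

The quadratic variation of $\Xi$ is at most $C'/N$, so $\mathbb E|\Xi|^4\le C'/N^2$. Hölder's inequality gives $\mathbb E|\Xi|\ge c'N^{-1/2}$. Thus $\delta(\delta+N^{-1/2})\ge c'N^{-1/2}$, which implies $N\delta^2\ge c'\sqrt N$ for large $N$. This proves (ii).

## IV. Conclusion

In a fixed periodic box at high density, the speed needed to melt every active cluster crystal scales as $\bar\rho^{4/3}D_r^{-1/3}$. An effective diffusivity $U_0^2/2D_r$ would predict $\bar\rho^{1/2}$, and a study of steady states would predict $\bar\rho$. Both miss the waves that move with the particles. The travelling patterns constructed here have $f_{\mathbf 0}=1$ and hence no net propulsion. This distinguishes them from the drifting crystals of [4], which follow the mean active force of a finite sample.

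The results have three limitations. The nonlinear threshold is determined only up to a factor depending on $V$ and $L$, and the sums $\Sigma_m$ grow with the area of the box. The bifurcating patterns have small amplitude, and we have not studied their stability. Finally, the asymptotic form (6) needs $Dq^2\ll\sqrt{U_0qD_r}$. This holds for the ring-shaped clusters of [3], where the two rates are about $0.25$ and $3.9$, but not for the thresholds tabulated there at larger $D$.
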